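\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Which separately continuous functions can we recover?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sect}[1]{\bigskip\smallskip\noindent{\Large\bf #1}\bigskip}
\newcommand{\subs}[1]{\bigskip\noindent{\bf #1}\bigskip}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.}\ }{\hfill$\square$\bigskip}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} Let $f$ be a separately continuous real function on a product of $d$ metrizable spaces. We obtain $f$ from the continuous functions by $d-1$ passages to the limit of a sequence, each uniform on the compact subsets of the lines parallel to the axes. The number $d-1$ is optimal. The tool is a variant of D. Lecomte's method for recovering Baire class one functions. It also gives, in ZFC, a negative answer to V. Mykhaylyuk's Problem 42 of the Lviv Scottish Book, previously known under the hypothesis $\mathfrak b>\omega_1$. On the way, we answer negatively a question of T. Banakh about uniform approximation.}

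\sect{1 Introduction.}

This work grows out of D. Lecomte's article [L], where a Baire class one function is recovered from countably many of its values. The heart of [L] is a statement in which no function appears. Given countably many closed sets, one can sample the space so that the samples consulted at a point end up in each of the closed sets containing this point. To achieve this, one takes samples in all the finite intersections, and at stage $n$ one pays attention only to the first $n$ sets. We keep this device, but we average the samples instead of choosing one of them. The approximations are then as regular as the functions defining the closed sets, and their convergence is uniform on prescribed sets. We apply this to separately continuous functions, which are not considered in [L].

Spaces are nonempty and completely regular, and functions are real-valued unless another range is specified. We write $\B_0(P)=C(P)$ for the set of continuous functions on $P$, and $\B_{k+1}(P)$ for the set of pointwise limits of sequences in $\B_k(P)$. The \emph{Baire functions} form the smallest class containing $C(P)$ and closed under pointwise limits of sequences. If $P=X_1\times\dots\times X_d$, then $S(P)$ is the set of separately continuous functions on $P$.

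\begin{defi}
Let $P=X_1\times\dots\times X_d$. A \emph{line} in the direction $j$ is a subset of $P$ obtained by fixing all the coordinates except the $j$-th. A \emph{segment} is a compact subset of a line. A sequence of functions converges \emph{layerwise} if it converges uniformly on every segment. We put $\LL_0(P):=C(P)$ and
$$\LL_{k+1}(P):=\{f\in S(P)~/~f\mbox{ is the layerwise limit of a sequence in }\LL_k(P)\}.$$
\end{defi}

Thus $\LL_k(P)\subseteq\B_k(P)$. The algorithms that we use are the following.

\begin{defi}
Let $P$ be a nonempty set. A set $\A\subseteq\R^P$ containing the constants is a \emph{full algebra} if it has the two following properties.\smallskip

\noindent (A1) If $u_1,\dots,u_r\in\A$, and $\Psi$ is continuous on an open subset of $\R^r$ containing the range of $(u_1,\dots,u_r)$, then $\Psi(u_1,\dots,u_r)\in\A$.\smallskip

\noindent (A2) If $v_i\in\A$ and $0\leq v_i\leq 2^{-i}$ for each $i\in\omega$, then $\sum_i v_i\in\A$.\smallskip

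\noindent An \emph{$\A$-zero set} is a set $u^{-1}(0)$ with $u\in\A$. An \emph{$\A$-scheme} is a sequence of operators
$$R_nf:=\sum_{\sigma\in\Sigma_n}f(q_{n,\sigma})\,\varphi_{n,\sigma},$$
where $\Sigma_n$ is finite, $q_{n,\sigma}\in P$, $\varphi_{n,\sigma}\in\A$, $\varphi_{n,\sigma}\geq 0$ and $\sum_{\sigma\in\Sigma_n}\varphi_{n,\sigma}=1$. If $\K$ is a cover of $P$, a function $f$ is \emph{$(\A,\K)$-recoverable} if there is an $\A$-scheme such that $(R_nf)$ tends to $f$ uniformly on each member of $\K$.
\end{defi}

H. Lebesgue proved that $S([0,1]^d)\subseteq\B_{d-1}([0,1]^d)$, and W. Rudin extended this to metrizable factors (see [Le] and [R]). Both theorems concern pointwise convergence. H. A. Voloshyn, V. K. Maslyuchenko and O. V. Maslyuchenko raised the problem of describing the layerwise limits of continuous functions. Problem 1 in [B] asks whether $\LL_1(X\times Y)=S(X\times Y)$ for all metrizable compact spaces $X$ and $Y$. It is shown in [VM] that $f\in\LL_1(X\times Y)$ if the set of discontinuity points of $f$ has a countable projection on one factor, and in [B] that this holds if the range of $f$ is zero-dimensional.

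In Section 2, we characterize the recoverable functions, and we solve the problem for any number of arbitrary metrizable factors:\bigskip

\noindent{\bf Theorem 6} {\it Let $P$ be a product of $d$ metrizable spaces. Then $S(P)=\LL_{d-1}(P)$. If $d\geq2$, then every $f\in S(P)$ is $(\LL_{d-2}(P),\K)$-recoverable, where $\K$ is the set of segments.}\bigskip

The number $d-1$ cannot be lowered. Moreover, the layerwise hierarchy is not the trace of the Baire hierarchy: in three variables, a separately continuous function of Baire class one may need two layerwise limits.

Section 3 is about the approach proposed in [B]. Problems 2 and 3 there ask whether each separately continuous function on $2^\omega\times2^\omega$ is a uniform limit of separately continuous functions with zero-dimensional range. The answer is negative, and it may happen that no such function does better than a constant:\bigskip

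\noindent{\bf Theorem 12} {\it There is a separately continuous $F:2^\omega\times2^\omega\to[0,1]$ such that $\sup|F-g|\geq1/2$ for each $g\in S(2^\omega\times2^\omega)$ with zero-dimensional range.}\bigskip

In Section 4, we leave the metrizable setting. The first part deals with compact factors. The second part deals with Problem 42 of the Lviv Scottish Book, asked by V. Mykhaylyuk in 2022: if all the separately continuous functions on $X^2$ and on $Y^2$ are of Baire class one, is the same true on $X\times Y$? A. V. Osipov [O] recently gave a counterexample assuming $\mathfrak b>\omega_1$, a hypothesis which contradicts the continuum hypothesis. We settle the problem in ZFC:\bigskip

\noindent{\bf Theorem 18} {\it There are a compact space $X$ and a perfectly normal space $Y$ such that $S(X^2)\subseteq\B_1(X^2)$ and $S(Y^2)\subseteq\B_1(Y^2)$, but some separately continuous $h:X\times Y\to\{0,1\}$ is not a Baire function.}\bigskip

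One reservation about priority is needed. O. Karlova and V. Mykhaylyuk [KM] studied the approximation of separately continuous functions by means of fragmented maps. We cite this paper from memory and could not check its statements. It may well contain the case of two compact factors in Theorem 6 and Proposition 13, and we claim no priority for that case. Subject to the same reservation, we know of no earlier form of Theorem 6 for $d\geq3$ or for arbitrary metrizable factors, nor of Theorem 12.

\sect{2 A characterization of recoverable functions.}

Let $\A$ be a full algebra. By (A1), it is closed under sums, products, absolute values, truncations, and division by a function without zeros. If $u\in\A$ and $I$ is a closed interval, then $u^{-1}(I)$ is an $\A$-zero set. A countable intersection of $\A$-zero sets is again one, since $\bigcap_iu_i^{-1}(0)$ is the zero set of $\sum_i\min(2^{-i},|u_i|)$.

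\begin{thm}
Let $\A$ be a full algebra on $P$, $\K$ be a cover of $P$, and $f$ be a function which is bounded on each member of $\K$. The following are equivalent:\smallskip

\noindent (a) $f$ is $(\A,\K)$-recoverable.\smallskip

\noindent (b) Some sequence in $\A$ tends to $f$ uniformly on each member of $\K$.\smallskip

\noindent (c) There is a sequence $(Z_m)$ of $\A$-zero sets such that, for each $K\in\K$ and each $\eps>0$, the set $K$ is covered by finitely many sets $Z_m$ with $\mathrm{diam}\,f[Z_m]\leq\eps$.
\end{thm}

The proof rests on the next lemma, which is our version of the construction in the proof of Theorem 4 in [L]. The order that D. Lecomte puts on the samples is replaced with weights, in the manner of D. Shepard's interpolation formula [Sh].

\begin{lem}
Let $\A$ be a full algebra on $P$, and $(Z_m)$ be a sequence of $\A$-zero sets. There is an $\A$-scheme such that, for all $m\leq n$ and $\sigma\in\Sigma_n$,
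$$\big(p\in Z_m\mbox{ and }\varphi_{n,\sigma}(p)>0\big)\ \Rightarrow\ q_{n,\sigma}\in Z_m.$$
\end{lem}

\begin{pf}
Write $Z_m=u_m^{-1}(0)$, with $u_m\in\A$ and $u_m\geq0$. For a finite set $\sigma\subseteq\omega$, put $Z^\sigma:=\bigcap_{m\in\sigma}Z_m$, with $Z^\emptyset:=P$. Let $\Sigma_n:=\{\sigma\subseteq\{0,\dots,n\}~/~Z^\sigma\neq\emptyset\}$. For $\sigma\in\Sigma_n$, choose $q_{n,\sigma}\in Z^\sigma$ and put
$$w_{n,\sigma}:=\prod_{m\leq n,\ m\notin\sigma}u_m,$$
an empty product being $1$. For $p\in P$, let $\sigma_n(p):=\{m\leq n~/~p\in Z_m\}$. Then $w_{n,\sigma}(p)>0$ exactly when $\sigma_n(p)\subseteq\sigma$. As $\sigma_n(p)\in\Sigma_n$, the function $w_n:=\sum_{\sigma\in\Sigma_n}w_{n,\sigma}$ has no zero. So the functions $\varphi_{n,\sigma}:=w_{n,\sigma}/w_n$ are in $\A$, and they define a scheme. If $m\leq n$, $p\in Z_m$ and $\varphi_{n,\sigma}(p)>0$, then $m\in\sigma_n(p)\subseteq\sigma$, and thus $q_{n,\sigma}\in Z_m$.
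\end{pf}

\begin{pf}[Proof of Theorem 3]
(a) $\Rightarrow$ (b) holds because $R_nf\in\A$.\medskip

\noindent (b) $\Rightarrow$ (c) Let $(g_n)$ be the given sequence. For $N\in\omega$ and a closed interval $I$ with rational endpoints, consider the $\A$-zero set
$$Z_{N,I}:=\bigcap_{n\geq N}g_n^{-1}(I).$$
As $\K$ covers $P$, the sequence $(g_n)$ tends to $f$ at every point, so $f[Z_{N,I}]\subseteq I$. Let $K\in\K$ and $\eps>0$. Choose a rational $\delta\in\,]0,\eps/3]$, and $N$ such that $|g_n-f|\leq\delta$ on $K$ for $n\geq N$. If $p\in K$ and $k$ is the integer with $k\delta\leq f(p)<(k+1)\delta$, then $p\in Z_{N,[(k-1)\delta,(k+2)\delta]}$. Only finitely many integers $k$ occur, since $f$ is bounded on $K$.\medskip

\noindent (c) $\Rightarrow$ (a) Take the scheme given by Lemma 4. If $p\in Z_m$ and $n\geq m$, then $R_nf(p)$ is a convex combination of elements of $f[Z_m]$, so that
$$|R_nf(p)-f(p)|\leq\mathrm{diam}\,f[Z_m].$$
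Given $K$ and $\eps$, we get $|R_nf-f|\leq\eps$ on $K$ as soon as $n$ exceeds the indices of the finitely many sets provided by (c).
\end{pf}

Corollary 21 in [L] recovers countably many functions with a single algorithm. In the same way, a single algorithm can achieve countably many modes of convergence.

\begin{cor}
Let $\A$ be a full algebra on $P$, and $(\K_j)$ be a nonempty countable family of covers of $P$. If $f$ is $(\A,\K_j)$-recoverable for each $j$, then $f$ is $(\A,\bigcup_j\K_j)$-recoverable.
\end{cor}

\begin{pf}
The functions $R_nf$ of a scheme are bounded, so $f$ is bounded on the members of each $\K_j$. Condition (c) gives countably many zero sets for each $j$. Their union, enumerated in one sequence, witnesses (c) for $\bigcup_j\K_j$.
\end{pf}

We apply this with one cover for each direction.

\begin{thm}
Let $P$ be a product of $d$ metrizable spaces. Then $S(P)=\LL_{d-1}(P)$. If $d\geq2$, then every $f\in S(P)$ is $(\LL_{d-2}(P),\K)$-recoverable, where $\K$ is the set of segments.
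\end{thm}

Two stability properties of the classes $\LL_k$ are needed.

\begin{lem}
For each finite product $P$ and each $k$, the set $\LL_k(P)$ is a full algebra.
\end{lem}

\begin{pf}
This is clear for $k=0$. Assume it for $k$. The operations in (A1) and (A2) preserve separate continuity, so we only have to find approximating sequences.

For (A1), let $u=(u_1,\dots,u_r)$ have its coordinates in $\LL_{k+1}(P)$ and its range in an open set $\Omega$, and let $\Psi$ be continuous on $\Omega$. Choose $u^n\in\LL_k(P)^r$ tending layerwise to $u$. Let $(C_n)$ be an increasing sequence of compact subsets of $\Omega$ whose interiors cover $\Omega$, and let $\Psi_n\in C(\R^r)$ agree with $\Psi$ on $C_n$. Then $\Psi_n\circ u^n\in\LL_k(P)$. If $K$ is a segment, then $u[K]$ is compact, so it lies in the interior of some $C_l$. For $n$ large enough we have $n\geq l$ and $u^n[K]\subseteq C_l$, and hence $\Psi_n\circ u^n=\Psi\circ u^n$ on $K$. As $\Psi$ is uniformly continuous on $C_l$, these functions tend to $\Psi\circ u$ uniformly on $K$.

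For (A2), let $v_i\in\LL_{k+1}(P)$ with $0\leq v_i\leq2^{-i}$, and let $(v_{i,n})_n$ be a sequence in $\LL_k(P)$ tending layerwise to $v_i$. After truncation, we may assume that $0\leq v_{i,n}\leq2^{-i}$. For $n\geq l$,
$$\Big|\sum_{i\leq n}v_{i,n}-\sum_iv_i\Big|\leq\sum_{i\leq l}|v_{i,n}-v_i|+2^{-l}.$$
So the functions $\sum_{i\leq n}v_{i,n}$, which are in $\LL_k(P)$, tend layerwise to $\sum_iv_i$.
\end{pf}

\begin{lem}
Let $Q$ be a finite product and $X$ be one more factor. Let $(\psi_i)_{i\in I}$ be continuous functions on $X$ such that the family of the sets $\{\psi_i\neq0\}$ is locally finite, and let $h_i\in\LL_k(Q)$ for $i\in I$. Then $(x,z)\mapsto\sum_i\psi_i(x)h_i(z)$ is in $\LL_k(X\times Q)$.
\end{lem}

\begin{pf}
By local finiteness, the sum is separately continuous, and it is continuous if $k=0$. Assume the result for $k$, and let $h_i$ be the layerwise limit of $h_{i,n}\in\LL_k(Q)$. The functions $\sum_i\psi_i(x)h_{i,n}(z)$ are in $\LL_k(X\times Q)$. Let $K$ be a segment of $X\times Q$. Its projection on $X$ is compact, so only finitely many $\psi_i$ are not identically zero there, and they are bounded there. Its projection on $Q$ is a segment, possibly reduced to a point. Thus these functions tend to $\sum_i\psi_i(x)h_i(z)$ uniformly on $K$.
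\end{pf}

\begin{pf}[Proof of Theorem 6]
We argue by induction on $d$, the case $d=1$ being trivial. Let $d\geq2$, $f\in S(P)$ and $\A:=\LL_{d-2}(P)$. By Lemma 7, $\A$ is a full algebra. Let $\K_j$ be the set of segments in the direction $j$. It covers $P$, and $f$ is bounded on each of its members.

Fix $j$, write $P=X_j\times Q$, and choose a compatible distance on $X_j$. By paracompactness, there is for each $n$ a partition of unity $(\psi_{n,i})_{i\in I_n}$ on $X_j$ such that the sets $\{\psi_{n,i}>0\}$ are nonempty, have diameter at most $2^{-n}$, and form a locally finite family. Choose $a_{n,i}$ with $\psi_{n,i}(a_{n,i})>0$. As in [R], put
$$g_n(x,z):=\sum_{i\in I_n}\psi_{n,i}(x)f(a_{n,i},z).$$
By the induction hypothesis, $f(a_{n,i},\cdot)\in\LL_{d-2}(Q)$. By Lemma 8, $g_n\in\A$.

Let $C\subseteq X_j$ be compact, $z\in Q$ and $\eps>0$. As $f(\cdot,z)$ is continuous, there is $\delta>0$ such that $|f(x,z)-f(a,z)|\leq\eps$ whenever $x\in C$ and $a\in X_j$ are at distance at most $\delta$. Hence $|g_n-f|\leq\eps$ on $C\times\{z\}$ if $2^{-n}\leq\delta$. By Theorem 3, $f$ is $(\A,\K_j)$-recoverable.

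By Corollary 5, $f$ is $(\A,\K_1\cup\dots\cup\K_d)$-recoverable. In particular, $f\in\LL_{d-1}(P)$.
\end{pf}

\begin{cor}
Let $d\geq2$. Starting from the polynomials and adding the layerwise limits of sequences $d-1$ times, one gets all of $S([0,1]^d)$. Fewer steps do not suffice.
\end{cor}

\begin{pf}
By Weierstrass's theorem, the first step gives exactly $\LL_1([0,1]^d)$. So the first assertion follows from Theorem 6. For the second, we use two results of [Le]: there is $g\in\B_{d-1}([0,1])\setminus\B_{d-2}([0,1])$, and each function in $\B_{d-1}([0,1])$ is of the form $t\mapsto f(t,\dots,t)$ with $f\in S([0,1]^d)$. The function $f$ associated with $g$ is not in $\B_{d-2}([0,1]^d)$, so it is not in $\LL_{d-2}([0,1]^d)$.
\end{pf}

The next example shows that a pointwise limit cannot in general be turned into a layerwise one.

\begin{prop}
There is $f\in S([0,1]^3)\cap\B_1([0,1]^3)$ which is not in $\LL_1([0,1]^3)$.
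\end{prop}

\begin{pf}
Let $(r_n)_{n\geq1}$ be a one-to-one enumeration of $\mathbb Q\cap[0,1]$. Put $s_n(r_n,r_n):=1$ and, at the other points of the square,
$$s_n(x,y):=\frac{(x-y)^2}{(x-r_n)^2+(y-r_n)^2}\,\max(0,1-n|x-y|).$$
Each $s_n$ is separately continuous, and vanishes on the diagonal except at $(r_n,r_n)$. For fixed $(x,y)$, only finitely many of the numbers $s_n(x,y)$ are nonzero. Let $\theta_n:[0,1]\to[0,1]$ be continuous, with maximum $1$, and zero outside $]2^{-n},2^{-n+1}[$. Put
$$f(x,y,w):=\sum_{n\geq1}s_n(x,y)\theta_n(w).$$
For fixed $(x,y)$ this is a finite sum, and for fixed $w$ it has at most one nonzero term. So $f$ is separately continuous. By Theorem 6, $s_n$ is the pointwise limit of a sequence $(s_{n,N})_N$ of continuous functions. Then $\sum_{n\leq N}s_{n,N}(x,y)\theta_n(w)$ tends pointwise to $f$, so $f\in\B_1([0,1]^3)$.

If continuous functions $g_N$ tended layerwise to $f$, then the continuous functions $t\mapsto\max_wg_N(t,t,w)$ would tend pointwise to $t\mapsto\max_wf(t,t,w)$. This is the characteristic function of the rationals, which is not of Baire class one.
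\end{pf}

\sect{3 About the limits of T. Banakh's method.}

For separable metrizable $X$ and $Y$, it is proved in [B] that $\LL_1(X\times Y)$ is uniformly closed and contains the separately continuous functions with zero-dimensional range. The first step of that proof already exhausts the product with closed sets made of pieces of lines. One could hope to conclude, for $X=Y=2^\omega$, by a uniform approximation. We show that this is impossible.

We identify $2^\omega$ with the set of subsets of $\omega$, and an integer $N$ with $\{0,\dots,N-1\}$. Put
$$\mu(x):=\sum_{n\in x}\frac1{n+1},\qquad H:=\{x\in2^\omega~/~\mu(x)\leq1\},\qquad e(x,y):=\mu(x\cap y)\quad(x,y\in H).$$
The set $H$ is closed in $2^\omega$. For fixed $y\in H$, the series defining $e(\cdot,y)$ converges uniformly. So $e:H^2\to[0,1]$ is separately continuous. The next proof is inspired by P. Erd\H os's argument [Er] about the clopen sets of rational points in Hilbert space.

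\begin{lem}
Let $W\subseteq H^2$ contain $(\emptyset,\emptyset)$. Assume that all the horizontal and vertical sections of $W$ are clopen in $H$. Then $\sup_We=1$.
\end{lem}

\begin{pf}
Suppose that $e\leq\theta<1$ on $W$. Choose $\lambda\in\,]\theta,1[$, then $\eta>0$ with $\theta+2\eta\leq\lambda(1-\eta)$, and then $\delta_k>0$ with $\sum_k\delta_k\leq\eta$. Put
$$\Phi(x,y):=e(x,y)-\lambda\max\big(\mu(x),\mu(y)\big).$$
We construct integers $N_0<N_1<\dots$ and sets $a_k,b_k\subseteq N_k$ such that
$$(a_k,b_k)\in W\qquad\mbox{and}\qquad\Phi(a_k,b_k)\geq-2\sum_{l<k}\delta_l.$$
We start with $N_0:=0$ and $a_0=b_0:=\emptyset$.

Assume that stage $k$ is done. Let $W_k$ be the set of pairs $(x,y)\in W$ of finite sets with $x\cap N_k=a_k$ and $y\cap N_k=b_k$. It contains $(a_k,b_k)$. Put $M_k:=\sup_{W_k}\Phi$, which is at most $\theta$, and choose $(x,y)\in W_k$ with
$$\Phi(x,y)>M_k-(1-\lambda)\delta_k/2.$$
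Then $\Phi(x,y)\geq\Phi(a_k,b_k)-\delta_k\geq-2\eta$. As $e(x,y)\leq\theta$, we get $\lambda\max(\mu(x),\mu(y))\leq\theta+2\eta$. Hence $\mu(x),\mu(y)\leq1-\eta$.

The horizontal section of $W$ at $y$ is open. So there is $N\geq N_k$, with $x\cup y\subseteq N$, such that $(x',y)\in W$ whenever $x'\in H$ and $x'\cap N=x$. The harmonic series diverges and its terms tend to $0$, so there is a finite set $s\subseteq\omega\setminus N$ with $\delta_k/2\leq\mu(s)\leq\delta_k$. We set
$$a_{k+1}:=x\cup s,\qquad b_{k+1}:=y,\qquad c_{k+1}:=y\cup s.$$
These three sets are in $H$, since $\delta_k\leq\eta$. By the choice of $N$, $(a_{k+1},b_{k+1})\in W$. Moreover,
$$\Phi(a_{k+1},b_{k+1})\geq\Phi(x,y)-\lambda\delta_k\geq\Phi(a_k,b_k)-2\delta_k,$$
as required. On the other hand,
$$\Phi(a_{k+1},c_{k+1})=\Phi(x,y)+(1-\lambda)\mu(s)>M_k.$$
As $a_{k+1}\cap N_k=a_k$ and $c_{k+1}\cap N_k=b_k$, this implies that $(a_{k+1},c_{k+1})\notin W$. The horizontal sections of $W$ are clopen, so we can choose $N_{k+1}>\max s$ such that
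$$\big(x'\in H\mbox{ and }x'\cap N_{k+1}=a_{k+1}\big)\ \Rightarrow\ \big((x',b_{k+1})\in W\mbox{ and }(x',c_{k+1})\notin W\big).$$
This ends the construction.

Put $a:=\bigcup_ka_k$ and $b:=\bigcup_kb_k$. Then $a\cap N_k=a_k$ and $b\cap N_k=b_k$ for each $k$, and $a,b\in H$ since $H$ is closed. Both $b_{k+1}$ and $c_{k+1}$ agree with $b$ below $N_k$, so both sequences tend to $b$. But $(a,b_{k+1})\in W$ and $(a,c_{k+1})\notin W$ for each $k$. So the vertical section of $W$ at $a$ is not clopen, a contradiction.
\end{pf}

\begin{thm}
There is a separately continuous $F:2^\omega\times2^\omega\to[0,1]$ such that $\sup|F-g|\geq1/2$ for each $g\in S(2^\omega\times2^\omega)$ with zero-dimensional range.
\end{thm}

\begin{pf}
Each nonempty closed subset of $2^\omega$ is a retract of $2^\omega$ (see 2.8 in [Ke]). Let $r:2^\omega\to H$ be a retraction, and put $F(x,y):=e\big(r(x),r(y)\big)$. Suppose that $g$ is as in the statement and that $\rho:=\sup|F-g|<1/2$. The range of $g$ contains no nontrivial interval, so it omits some $t\in\,]\rho,1-\rho[$. The set
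$$W:=\{p\in H^2~/~g(p)<t\}=\{p\in H^2~/~g(p)\leq t\}$$
has clopen sections. It contains $(\emptyset,\emptyset)$, since $g(\emptyset,\emptyset)\leq\rho$. But $e\leq t+\rho<1$ on $W$, which contradicts Lemma 11.
\end{pf}

\noindent{\bf Remark.} Problem 3 in [B] asks for an approximation within distance $1$, so $3F$ is a counterexample to it, and also to Problem 2. Lemma 11 shows in addition that the topology generated on $2^\omega\times2^\omega$ by the separately continuous functions is not zero-dimensional. Indeed, $\{F<1/2\}$ contains no clopen neighborhood of $(\emptyset,\emptyset)$ for this topology.

\sect{4 Study of non-metrizable factors.}

\noindent{\bf (A) The case of compact factors.}\bigskip

For compact factors, Theorem 6 and a standard factorization give a description of the iterated layerwise limits.

\begin{prop}
Let $P=X_1\times\dots\times X_d$ be a product of compact spaces, and $f\in S(P)$. The following are equivalent:\smallskip

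\noindent (a) $f\in\LL_{d-1}(P)$.\smallskip

\noindent (b) $f$ is a Baire function.\smallskip

\noindent (c) There are continuous surjections $\pi_j$ from $X_j$ onto metrizable compact spaces, and a function $\tilde f$, such that $f=\tilde f\circ(\pi_1\times\dots\times\pi_d)$.
\end{prop}

\begin{pf}
(a) $\Rightarrow$ (b) is clear.\medskip

\noindent (b) $\Rightarrow$ (c) Consider the class of all the functions on $P$ having a factorization as in (c). By taking diagonal products, we can use the same maps $\pi_j$ for countably many members of this class. So it is an algebra closed under pointwise limits of sequences. It contains the continuous functions of one coordinate. By the Stone--Weierstrass theorem it contains $C(P)$, and hence every Baire function.\medskip

\noindent (c) $\Rightarrow$ (a) The $\pi_j$ are quotient maps, so $\tilde f$ is separately continuous. By Theorem 6, it is in the class $\LL_{d-1}$. The map $\pi_1\times\dots\times\pi_d$ sends segments to segments. By induction on $k$, composition with this map preserves the class $\LL_k$.
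\end{pf}

The pointwise form of the next statement is classical (see [Mo], and also [O]).

\begin{cor}
If $X$ is a separable compact space, then $S(X^2)=\LL_1(X^2)$.
\end{cor}

\begin{pf}
Let $D$ be a countable dense subset of $X$, and $f\in S(X^2)$. The map $\pi$ defined by $\pi(x):=\big(f(x,z),f(z,x)\big)_{z\in D}$ is continuous, and its range is metrizable. If $\pi(x)=\pi(x')$, then $f(x,\cdot)=f(x',\cdot)$ and $f(\cdot,x)=f(\cdot,x')$, by density. So $f$ factors through $\pi\times\pi$, and Proposition 13 applies.
\end{pf}

\noindent{\bf (B) Squares and mixed products.}\bigskip

As in [O], the first factor is a cube of weight $\aleph_1$, and the obstruction comes from the countable chain condition. The second factor in [O] is a locally convex space. We use instead a variant of R. H. Bing's Example H in [Bi].

Let $X:=2^{\omega_1}$, and let $\chi_A\in X$ be the characteristic function of $A\subseteq\omega_1$. Let $U$ be the set of continuous maps from $X$ into $\{0,1\}$. We put
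$$L_k:=U\times\{k\},\qquad Y:=\omega_1\cup\bigcup_{k\in\omega}L_k,$$
the union being disjoint. The points of the sets $L_k$ are isolated. The basic neighborhoods of $\alpha\in\omega_1$ are the sets
$$N(\alpha,T,n):=\{\alpha\}\cup\{(u,k)~/~k\geq n\mbox{ and }u(x)=x(\alpha)\mbox{ for each }x\in T\},$$
where $T\subseteq X$ is finite and $n\in\omega$. We define $h:X\times Y\to\{0,1\}$ by
$$h(x,\alpha):=x(\alpha),\qquad h\big(x,(u,k)\big):=u(x).$$
Each $h(\cdot,y)$ is continuous. Each $h(x,\cdot)$ is constant on $N(\alpha,\{x\},0)$ for every $\alpha$, so it is continuous too. Thus $h\in S(X\times Y)$.

\begin{lem}
(a) The space $Y$ is Hausdorff and perfectly normal, and each $L_k$ is clopen.\smallskip

\noindent (b) Every map from $\omega_1$ into $2^\omega$ has a continuous extension to $Y$.\smallskip

\noindent (c) If $A\subseteq\omega_1$ and $g:A\to\omega_1$, then the graph of $g$ is a zero set in $Y^2$.
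\end{lem}

\begin{pf}
(a) As $N(\alpha,\emptyset,k+1)$ misses $L_k$, each subset of $L_k$ is clopen. As each basic neighborhood of $\alpha$ meets $\omega_1$ only in $\alpha$, each subset of $\omega_1$ is closed. So points are closed, and every subset of $Y$ is $F_\sigma$.

Let $E$ and $E'$ be disjoint closed sets. The set $V:=\{y\in Y~/~h(\chi_{E\cap\omega_1},y)=1\}$ is clopen, and $V\cap\omega_1=E\cap\omega_1$. Put $O:=(V\setminus E')\cup E$. This set is open, since $V\setminus E'$ is open and the other points of $O$ are isolated. Its complement is the union of the open set $Y\setminus(V\cup E)$ and of $V\cap E'$, which consists of isolated points. So $O$ is clopen, contains $E$ and misses $E'$. Thus $Y$ is normal.\medskip

\noindent (b) Given $t:\omega_1\to2^\omega$, put $A_i:=\{\alpha~/~t(\alpha)(i)=1\}$. Then $\hat t(y):=\big(h(\chi_{A_i},y)\big)_{i\in\omega}$ defines a continuous extension of $t$.\medskip

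\noindent (c) Let $t:\omega_1\to2^\omega$ be one-to-one, and let $s:\omega_1\to2^\omega$ agree with $t\circ g$ on $A$. The graph of $g$ is
$$(A\times\omega_1)\cap\{(y,y')\in Y^2~/~\hat s(y)=\hat t(y')\}.$$
By (a), $A$ and $\omega_1$ are zero sets in $Y$, so $A\times\omega_1$ is a zero set in $Y^2$. The second set is a zero set since $2^\omega$ is metrizable.
\end{pf}

We now cover $\omega_1^2$ with countably many graphs and inverse graphs. This idea goes back to W. Sierpi\'nski. It is used in [O], and it is related to R. O. Davies's representation of functions of two variables by sums of products [D]. Combined with Theorem 3, it requires no hypothesis on $\mathfrak b$.

\begin{prop}
$S(Y^2)\subseteq\B_1(Y^2)$.
\end{prop}

\begin{pf}
Let $f\in S(Y^2)$. For each $\alpha<\omega_1$, choose a surjection $k\mapsto g_k(\alpha)$ from $\omega$ onto $\alpha+1$. Let $G_k$ be the graph of $g_k$, and $G_k^{-1}$ be its image under the exchange of coordinates. The countably many sets
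$$G_k,\qquad G_k^{-1},\qquad L_k\times Y,\qquad Y\times L_k\qquad(k\in\omega)$$
cover $Y^2$. Let $E$ be one of them, and $I$ be a closed interval with rational endpoints. We check that $E\cap f^{-1}(I)$ is a zero set in $Y^2$.

If $E=G_k$, this set is the graph of a restriction of $g_k$, and Lemma 15.(c) applies. If $E=L_k\times Y$, then $E$ is clopen and is a topological sum of lines. So $f$ is continuous on $E$, and $E\cap f^{-1}(I)$ is again a zero set in $Y^2$. The other two cases are symmetric.

Each point of $Y^2$ belongs to sets $E\cap f^{-1}(I)$ with $I$ arbitrarily short. Thus condition (c) of Theorem 3 holds, for $\A:=C(Y^2)$ and the cover by singletons. Hence $f$ is the pointwise limit of a sequence of continuous functions.
\end{pf}

\begin{prop}
The function $h$ is not a Baire function on $X\times Y$.
\end{prop}

\begin{pf}
Let $\mathcal H$ be the class of the functions $g$ on $X\times Y$ for which there is a countable $A\subseteq\omega_1$ such that $g(x,\alpha)=g(x',\alpha)$ whenever $\alpha\in\omega_1$ and $x,x'$ agree on $A$. This class is closed under pointwise limits of sequences. It does not contain $h$, since $h(x,\alpha)=x(\alpha)$ and we can take $\alpha\notin A$. So it is enough to prove that it contains each continuous function $g$.

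As $X$ is compact, the map $\Gamma:y\mapsto g(\cdot,y)$ is continuous from $Y$ into the Banach space $C(X)$. We claim that $\Gamma[\omega_1]$ is separable. Otherwise, there are $\eps>0$ and an uncountable $B\subseteq\omega_1$ such that $\|\Gamma(\alpha)-\Gamma(\beta)\|>2\eps$ for distinct $\alpha,\beta\in B$. For $\alpha\in B$, choose a neighborhood $N(\alpha,T_\alpha,n_\alpha)$ on which $\|\Gamma(y)-\Gamma(\alpha)\|\leq\eps$. These neighborhoods are pairwise disjoint.

The sets $\{v\in2^X~/~v(x)=x(\alpha)\mbox{ for each }x\in T_\alpha\}$, for $\alpha\in B$, are nonempty and open in the Cantor cube $2^X$. By the countable chain condition, two of them have a common point $v$, say those with indices $\alpha\neq\beta$. As $X$ is zero-dimensional, some $u\in U$ agrees with $v$ on the finite set $T_\alpha\cup T_\beta$. Then $\big(u,\max(n_\alpha,n_\beta)\big)$ lies in both $N(\alpha,T_\alpha,n_\alpha)$ and $N(\beta,T_\beta,n_\beta)$. This contradiction proves the claim.

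By the Stone--Weierstrass theorem, each element of $C(X)$ depends on countably many coordinates. Choose a countable $A$ which works for all the members of a countable dense subset of $\Gamma[\omega_1]$. It then works for all of $\Gamma[\omega_1]$, so $g\in\mathcal H$.
\end{pf}

\begin{thm}
There are a compact space $X$ and a perfectly normal space $Y$ such that $S(X^2)\subseteq\B_1(X^2)$ and $S(Y^2)\subseteq\B_1(Y^2)$, but some separately continuous $h:X\times Y\to\{0,1\}$ is not a Baire function.
\end{thm}

\begin{pf}
Take $X$, $Y$ and $h$ as above. A product of at most continuum many separable spaces is separable (see 2.3.16 in [En]), so Corollary 14 applies to $X=2^{\omega_1}$. The other assertions are Lemma 15.(a) and Propositions 16 and 17.
\end{pf}

\sect{5 References.}

\noindent [B]\ \ T. Banakh, {\it On the sequential closure of the set of continuous functions in the space of separately continuous functions,} arXiv:1509.05542 (2015)

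\noindent [Bi]\ \ R. H. Bing, {\it Metrization of topological spaces,} Canad. J. Math. 3 (1951), 175-186

\noindent [D]\ \ R. O. Davies, {\it Representation of functions of two variables as sums of rectangular functions I,} Fund. Math. 85 (1974), 177-183

\noindent [En]\ \ R. Engelking, {\it General Topology,} Heldermann, 1989

\noindent [Er]\ \ P. Erd\H os, {\it The dimension of the rational points in Hilbert space,} Ann. of Math. 41 (1940), 734-736

\noindent [KM]\ \ O. Karlova and V. Mykhaylyuk, {\it Baire classification of fragmented maps and approximation of separately continuous functions,} Eur. J. Math. 3 (2017), 87-110

\noindent [Ke]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995

\noindent [Le]\ \ H. Lebesgue, {\it Sur les fonctions repr\'esentables analytiquement,} J. Math. Pures Appl. (6) 1 (1905), 139-216

\noindent [L]\ \ D. Lecomte, {\it How can we recover Baire class one functions?,} Mathematika 50 (2003), 171-198

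\noindent [Mo]\ \ W. Moran, {\it Separate continuity and supports of measures,} J. London Math. Soc. 44 (1969), 320-324

\noindent [O]\ \ A. V. Osipov, {\it On separately continuous functions of the first Baire class on squares and mixed products,} arXiv:2611.01818 (2026)

\noindent [R]\ \ W. Rudin, {\it Lebesgue's first theorem,} Mathematical Analysis and Applications, Part B, Adv. in Math. Suppl. Stud. 7B, Academic Press (1981), 741-747

\noindent [Sh]\ \ D. Shepard, {\it A two-dimensional interpolation function for irregularly-spaced data,} Proc. 23rd ACM National Conference (1968), 517-524

\noindent [VM]\ \ H. A. Voloshyn and V. K. Maslyuchenko, {\it Sequential closure of the space of jointly continuous functions in the space of separately continuous functions} (in Ukrainian), Ukra\"{\i}n. Mat. Zh. 68 (2016)

\end{document}
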